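\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathbf s}
\newcommand{\Sd}{\mathcal S^\downarrow}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Embedding fragmenters along arbitrary paths:\\ marriage conditions, entropy, and multifurcating fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pitman and Winkel showed that a \emph{fragmenter} $M_t=\exp(-\xi_t)$, where $\xi$ is a pure-jump subordinator, is the mass along a Markovian path in exactly one binary exchangeable fragmentation process. We allow any drift, any exchangeable homogeneous fragmentation process $\Pi$, and paths chosen with knowledge of the whole future. We show that $M$ can be embedded in $\Pi$ almost surely if and only if the drift equals the erosion coefficient and two inequalities of marriage type hold. The path can then be taken Markovian. Uniqueness in the binary case already follows from one-dimensional marginals at small times.

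We also ask when $M$ can be embedded with positive probability. If almost sure embedding fails and $\xi$ has finite mean, this is possible if and only if the relative entropy rate of $M$ with respect to the tagged fragment is less than $\E\xi_1$. For binary $\Pi$ we give a necessary and sufficient condition with no moment assumption. When splits can have arbitrarily many parts, a further obstruction appears, which we identify as a series of marriage defects.
\end{abstract}

\section{Introduction}\label{intro}

A \emph{fragmenter} is a process $M_t=\exp(-\xi_t)$, $t\ge0$, where $\xi$ is a subordinator without killing. It models the mass of a single fragment followed through time. A model for all fragments at once is Bertoin's exchangeable homogeneous fragmentation process (HFP) \cite{Ber01,Ber06}. This is a Markov process $\Pi=(\Pi(t),t\ge0)$ of refining partitions of $\N$ whose blocks split independently and at the same rates. The \emph{mass} $|C|$ of a block $C$ is its asymptotic frequency. A \emph{path} in $\Pi$ is a decreasing family of blocks $A_t\in\Pi(t)$, $t\ge0$. The mass $M^*$ along the path that follows particle $1$ is a possibly killed fragmenter, called the \emph{canonical fragmenter} of $\Pi$.

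The main theorem of Pitman and Winkel \cite[Theorem 14]{PW} says that each pure-jump fragmenter is the mass along a Markovian path in a binary HFP, and that the law of this HFP is unique. Their proof of uniqueness passes through continuum random trees, and they suggest that there should be a proof within the framework of HFPs. The theorem has three restrictions: splits are binary, the path does not anticipate, and the embedding succeeds with probability one. To remove them, we study
\[
p(M,\Pi)=\sup\PP\bigl(|A_t|=M_t\text{ for all }t\ge0\bigr),
\]
where the supremum is over all joint constructions of $M$, $\Pi$ and a path $A$ in $\Pi$. No adaptedness is required of $A$. Theorem~\ref{sure} and its corollaries settle the case $p=1$ for every fragmenter and every HFP:
\begin{enumerate}
\item We have $p(M,\Pi)=1$ if and only if the drift of $\xi$ is the erosion coefficient of $\Pi$ and, for every Borel set $B$, the rate at which $M$ jumps by a factor in $B$ lies between two rates of $\Pi$. These are the rate of splits with \emph{all} relative fragment sizes in $B$ and the rate of splits with \emph{some} relative fragment size in $B$.
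\item In that case a Markovian path attains the supremum. Looking into the future never produces a new fragmenter.
\item The binary HFP is unique even if we only ask that $M_t$ be distributed as the mass of some block of $\Pi(t)$, along a sequence of times tending to $0$. In general, the fragmenters that can be embedded determine the erosion coefficient and the rates of \emph{sets} of fragment sizes, and nothing more.
\end{enumerate}
These constraints come from small times. Whether $p>0$ also depends on large times, and uniqueness is lost. Suppose that $p(M,\Pi)<1$. Theorems~\ref{positive} and~\ref{defect} give the following:
\begin{enumerate}\setcounter{enumi}{3}
\item If $\E\xi_1<\infty$, then $p(M,\Pi)>0$ if and only if the relative entropy rate of $M$ with respect to $M^*$ is strictly less than $\E\xi_1$. This holds for every HFP.
\item If $\Pi$ is binary, or has boundedly many fragments per split, no moment assumption is needed. Then $p(M,\Pi)>0$ if and only if $M$ is locally absolutely continuous with respect to $M^*$ and an explicit L\'evy process $\log L$ drifts to $-\infty$.
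\item The criterion in point 5 is false for general $\Pi$. Whenever $\log L_1$ is integrable, it becomes correct on adding the condition that a series of marriage defects converges.
\end{enumerate}
One regime remains undecided, in which $\xi_1$ and $\log L_1$ are both non-integrable and the number of fragments per split is unbounded; see Remark~\ref{open}. Points 1--3 are proved in Section~\ref{secsure}, without trees, and points 4--6 in Section~\ref{secpos}.

The bifurcators of \cite{PW} were extended to binary growth-fragmentations by Shi \cite{Shi}, to self-similar Markov trees by Bertoin, Curien and Riera \cite[Section 5.3]{BCR}, and to the critical case by Curien, Hu and Qian \cite{CHQ}. These papers decide when two branching mechanisms, each with a distinguished child, generate the same object. They cover non-monotone processes, which we do not. The idea behind our implication (v)$\Rightarrow$(i) in Theorem~\ref{sure}, that one may follow a child chosen at random from the current split, is already there. Our data are only the law of the mass along one path, so the selection rule has to be found and anticipating paths have to be dealt with. The bead splitting theorem of \cite{PW}, which we do not use, was generalised by Rembart and Winkel \cite{RW}.

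Our marriage conditions are a $\sigma$-finite form of Artstein's inequalities for selections of random sets \cite{Art}, and we derive them from Strassen's theorem \cite{Str}. The question whether $p>0$ is related to polar sets of tree-indexed processes \cite{Eva,PP}, and an entropy threshold on trees appears in a detection problem of Berger and Peres \cite{BP}. Our main tool for it is an additive martingale in the sense of Biggins \cite{Big}, which we analyse by Lyons's spinal method \cite{Lyo}. Criteria for the non-degeneracy of such martingales are known \cite{AI,BM,IM}, and Lemma~\ref{sum} is of that type. What we add is a criterion for the existence of any coupling at all, whether or not it comes from a given martingale.

\section{Almost sure embedding in a general fragmentation process}\label{secsure}

\subsection{Paths, weightings, and the marriage conditions}

We write a fragmenter as $M_t=e^{-at}\prod_{r\le t}F_r$. Here $a\ge0$, and the jump factors $(r,F_r)$ form a Poisson process with intensity $dr\,\Lambda(du)$, where $\Lambda$ is a measure on $(0,1)$ with $\int(1-u)\Lambda(du)<\infty$. We call $(a,\Lambda)$ the characteristics of $M$.

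Let $\Sd$ be the compact space of sequences $\s=(s_i)$ with $s_1\ge s_2\ge\dots\ge0$ and $\sum s_i\le1$. By \cite{Ber01}, the law of an HFP is given by an erosion coefficient $c\ge0$ and a dislocation measure $\nu$ on $\Sd\setminus\{(1,0,\dots)\}$ with $\int(1-s_1)\,d\nu<\infty$. Each block is cut by independent partitions arriving at rate
\begin{equation}\label{kappa}
\kappa=c\sum_n\delta_{\varepsilon_n}+\int\kappa_\s\,\nu(d\s).
\end{equation}
Here $\varepsilon_n$ isolates $n$. The paintbox $\kappa_\s$ puts each integer independently in box $i$ with probability $s_i$, and makes it a singleton otherwise. Almost surely all blocks have masses at all times. We put
\[
V(\s)=\{s_i:s_i>0\},\qquad \Xi_n=\{\s:s_1\le1-1/n\},\qquad m(B)=\int\#\{i:s_i\in B\}\,\nu(d\s)
\]
for $B\subset(0,1)$. Note that $\nu(\Xi_n)<\infty$, and that $\s\in\Xi_n$ whenever $V(\s)$ meets $[1/n,1-1/n]$.

Let $A^n_t$ be the block of $\Pi(t)$ containing $n$. Each $|A^n|$ has the law of $M^*$, which has characteristics $(c,u\,m(du))$ and is sent to $0$ at rate $c+\int(1-\sum s_i)\,d\nu$. If $A$ is any path and $n\in A_t$, then
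\begin{equation}\label{count}
A_r=A^n_r\qquad\text{for all }r\le t.
\end{equation}
Following \cite[Definition 12]{PW}, a path $A$ is \emph{Markovian} if it is adapted to a filtration $(\mathcal F_t)$ in which $\Pi$ is Markov, and if the following holds for each $t$. Given $\mathcal F_t$, the future of $A$ and of $\Pi$ inside $A_t$ is independent of the future of $\Pi$ outside $A_t$. A \emph{Markovian embedding} of $M$ is a Markovian path with $|A|\overset{d}{=}M$.

\begin{defn}[Weighting]
A \emph{weighting} is a sequence $h=(h_i)$ of Borel functions $\Sd\to[0,\infty)$ such that $h_i(\s)=0$ if $s_i=0$, and $h_i(\s)=h_j(\s)$ if $s_i=s_j$. We put
\[
H=\sum_ih_i,\qquad \Lambda_h(B)=\int\sum_ih_i(\s)1_{\{s_i\in B\}}\,\nu(d\s).
\]
A \emph{selection rule} is a weighting with $H=1$ $\nu$-a.e.
\end{defn}

\begin{thm}\label{sure}
Let $M$ be a fragmenter with characteristics $(a,\Lambda)$ and $\Pi$ an HFP with characteristics $(c,\nu)$. The following are equivalent:
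\begin{enumerate}
\item[\rm(i)] $M$ has a Markovian embedding in $\Pi$;
\item[\rm(ii)] $p(M,\Pi)=1$;
\item[\rm(iii)] there are times $t_n\downarrow0$ and couplings of $M_{t_n}$ and $\Pi(t_n)$ under which $M_{t_n}$ is the mass of a block of $\Pi(t_n)$ with probability $1-o(t_n)$;
\item[\rm(iv)] $a=c$, and for all Borel sets $B\subset(0,1)$,
\begin{equation}\label{hall}
\nu(V\subset B)\ \le\ \Lambda(B)\ \le\ \nu(V\cap B\ne\varnothing);
\end{equation}
\item[\rm(v)] $a=c$, and $\Lambda=\Lambda_h$ for some selection rule $h$.
\end{enumerate}
\end{thm}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. We prove (iii)$\Rightarrow$(iv) in Section~\ref{small} and (v)$\Rightarrow$(i) in Section~\ref{zero}. The implication (iv)$\Rightarrow$(v) is the next lemma, which we prove in the Appendix.

\begin{lm}\label{marriage}
If \eqref{hall} holds for all Borel sets $B$, then $\Lambda=\Lambda_h$ for some selection rule $h$.
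\end{lm}

Call $\Pi$ \emph{binary} if $s_1+s_2=1$ $\nu$-a.e. Then $m$ determines $\nu$ and is the symmetric dislocation measure of \cite{PW}. Let $\overline\Lambda$ be the image of $\Lambda$ under $u\mapsto1-u$.

\begin{cor}\label{binary}
For binary $\Pi$, conditions {\rm(i)--(v)} hold if and only if $c=a$ and $m=\Lambda+\overline\Lambda$. In particular, every fragmenter satisfies {\rm(iii)} for exactly one binary HFP.
\end{cor}

\begin{proof}
If $h_1+h_2=1$, then $\Lambda_h+\overline{\Lambda}_h=m$. Conversely, if $m=\Lambda+\overline\Lambda$, then $g=d\Lambda/dm$ satisfies $g(u)+g(1-u)=1$ $m$-a.e. So $h_i(\s)=g(s_i)$, $i=1,2$, is a selection rule with $\Lambda_h=\Lambda$. Finally, $\Lambda+\overline\Lambda$ integrates $u\wedge(1-u)$, so it comes from a binary dislocation measure.
\end{proof}

Taking $B=\varnothing$ in \eqref{hall} shows that no fragmenter can be embedded if $\nu$ charges $\mathbf 0=(0,0,\dots)$. Otherwise the following replaces uniqueness.

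\begin{cor}
Two HFPs whose dislocation measures do not charge $\mathbf 0$ admit Markovian embeddings of the same fragmenters if and only if they have the same erosion coefficient and their dislocation measures have the same image under $V$.
\end{cor}

\begin{proof}
Sufficiency follows from (iv). For necessity, let $K\subset(0,1)$ be compact and put $\tau(K)=\nu(V\cap K\ne\varnothing)<\infty$. Select the largest size in $V\cap K$ if there is one, and $s_1$ otherwise. This rule has $\int(1-u)\Lambda_h(du)<\infty$ and $\Lambda_h(K)=\tau(K)$. By \eqref{hall}, $\tau(K)$ is therefore the maximum of $\Lambda(K)$ over the fragmenters that can be embedded. These fragmenters thus determine $\tau$, and they determine $c$ by (iv).

Now $\nu(V\cap K_0\neq\varnothing,\,V\cap K=\varnothing)=\tau(K\cup K_0)-\tau(K)$, and the events $\{V\cap K=\varnothing\}$ form a generating $\pi$-system. So $\tau$ determines the image of $\nu$ on $\{V\cap K_0\ne\varnothing\}$. Let $K_0$ increase to $(0,1)$.
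\end{proof}

For instance, the unit masses at $(\frac14,\frac14,\frac14,\frac18,\frac18,0,\dots)$ and at $(\frac14,\frac14,\frac18,\frac18,\frac18,\frac18,0,\dots)$ give different HFPs with the same embedded fragmenters.

\subsection{Small times}\label{small}

The next lemma is standard. We include a proof that allows for erosion. Write $|\Pi(t)|^\downarrow\in\Sd$ for the ranked masses.

\begin{lm}\label{gen}
If $\chi:\Sd\to\mathbb R$ is continuous and vanishes near $(1,0,\dots)$, then $t^{-1}\E\chi(|\Pi(t)|^\downarrow)\to\int\chi\,d\nu$ as $t\downarrow0$.
\end{lm}

\begin{proof}
The functions $P_k(\s)=\sum s_i^k$, $k\ge2$, are continuous and separate the points of $\Sd$. Consider the event that $1$ and $2$ are in different blocks, while each of $j$ further disjoint groups of $k_1,\dots,k_j\ge2$ integers lies within a block. Its paintbox probability is $(1-P_2)\prod_lP_{k_l}$. It depends on finitely many integers and excludes the trivial partition. By \eqref{kappa}, its probability under $\Pi(t)$ is
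\[
t\Bigl(2c+\int(1-P_2)\prod_lP_{k_l}\,d\nu\Bigr)+o(t).
\]
By the Stone--Weierstrass theorem, the measures $t^{-1}(1-P_2(\s))\,\PP(|\Pi(t)|^\downarrow\in d\s)$ converge weakly to $2c\delta_{(1,0,\dots)}+(1-P_2)\nu$. Integrate the continuous function $\chi/(1-P_2)$.
\end{proof}

\begin{proof}[Proof of the necessity part of Theorem~\ref{sure}]
Assume (iii). With probability tending to one, $M_{t_n}$ is the mass of a block, and both $M_{t_n}$ and $|A^1_{t_n}|$ exceed $1/2$. They are then equal. As $t\downarrow0$, we have $-t^{-1}\log M_t\to a$ and $-t^{-1}\log|A^1_t|\to c$ in probability. Hence $a=c$.

Let $\psi:[0,1]\to[0,1]$ be continuous, zero near $0$, and equal to $\psi(1)\in\{0,1\}$ near $1$. Then
\[
\E\psi(M_{t_n})\le\E\max_i\psi\bigl(|\Pi(t_n)|^\downarrow_i\bigr)+o(t_n).
\]
Subtract $\psi(1)$ and divide by $t_n$. Lemma~\ref{gen} and its analogue for subordinators \cite[Corollary 8.9]{Sato} give
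\begin{equation}\label{test}
\int\bigl(\psi(u)-\psi(1)\bigr)\Lambda(du)\le\int\bigl(\max_i\psi(s_i)-\psi(1)\bigr)\nu(d\s).
\end{equation}
For compact $K\subset(0,1)$, let $\psi\downarrow1_K$ with supports in a fixed compact subset of $(0,1)$. Only finitely many $s_i$ lie in that subset, so \eqref{test} yields $\Lambda(K)\le\nu(V\cap K\neq\varnothing)$. Inner regularity of $\Lambda$ gives the upper bound in \eqref{hall}.

For the lower bound, first let $B\subset(0,1-\epsilon]$. Let $O\subset(0,1-\epsilon/2)$ be an open set that contains $B$ and some interval $(0,\delta)$. Let $\psi$ decrease to the indicator of the compact set $(0,1]\setminus O$, with $\psi=0$ on $[0,\delta/2]$. By \eqref{test} and monotone convergence,
\[
\Lambda(O)\ge\nu(V\subset O)\ge\nu(V\subset B).
\]
Since $\Lambda$ is finite on $(0,1-\epsilon/2)$, we can take $\Lambda(O)$ arbitrarily close to $\Lambda(B)$. For general $B$, apply this to $B\cap(0,1-\epsilon]$ and let $\epsilon\downarrow0$.
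\end{proof}

\subsection{Following a distinguished particle}\label{zero}

We add a particle $0$, as in the distinguished partitions of \cite{Fou}, and regard $\kappa$ as a measure on partitions of $\N_0=\N\cup\{0\}$. Under $\PP$, let $\mathcal N_k$, $k\ge0$, be independent Poisson processes with intensity $dt\,\kappa(d\Gamma)$. Start from one block. At an atom $(t,\Gamma)$ of $\mathcal N_k$, cut by $\Gamma$ the block whose least element is $k$, if there is one. This defines consistent Markov chains on the partitions of $\{0,\dots,n\}$, and hence an HFP on $\N_0$. Let $\Pi$ be its restriction to $\N$, and let $A_t$ be the set of $j\ge1$ in the block of $0$ at time $t$. Let $(\mathcal F_t)$ be generated by all the $\mathcal N_k$, and $(\mathcal G_t)$ by $\Pi$.

Let $h$ be a weighting with $\int(1-u)\Lambda_h(du)<\infty$, and let $\kappa_{\s,i}$ be the paintbox $\kappa_\s$ with particle $0$ placed in box $i$. We define $\Q^h$ by changing the rate of $\mathcal N_0$ alone, to
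\[
\kappa^h=c\sum_{n\ge1}\delta_{\varepsilon_n}+\int\sum_ih_i(\s)\,\kappa_{\s,i}\,\nu(d\s).
\]
The construction still works, because $\kappa^h$ separates any given $j$ from $0$ at the finite rate $c+\int(1-u)\Lambda_h(du)$.

Mark each paintbox atom of $\mathcal N_0$, at time $r$ say, by its frequencies $\s_r$ and the box $I_r$ of particle $0$. Let $F_r$ be the frequency of that box. Under $\PP$ we put $F_r=0$ at atoms that make $0$ a singleton. Given these marks, the times at which $j=1,2,\dots$ leave $A$ are independent, with common tail function $t\mapsto e^{-ct}\prod_{r\le t}F_r$. By the Glivenko--Cantelli theorem, almost surely
\begin{equation}\label{mass}
|A_t|=e^{-ct}\prod_{r\le t}F_r\qquad\text{for all }t\ge0.
\end{equation}
By the strong law, $\s_r$ is also the sequence of relative masses of the pieces into which $A_{r-}$ splits. Under $\Q^h$, therefore, $A$ is a path in $\Pi$ and $|A|$ is a fragmenter with characteristics $(c,\Lambda_h)$.

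\begin{proof}[Proof of the existence part of Theorem~\ref{sure}]
Assume (v) and work under $\Q^h$, so that $|A|\overset d=M$. Since $H=1$, the measures $\kappa^h$ and $\kappa$ induce the same rates on nontrivial partitions of $\N$. Every block of $\Pi$ is thus cut at the rates \eqref{kappa}, whether or not it carries particle $0$. So $\Pi$ is an HFP with characteristics $(c,\nu)$, and it is Markov in $(\mathcal F_t)$. After time $t$, the path and the process inside $A_t$ are driven by the $\mathcal N_k$ with $k\in A_t\cup\{0\}$. The process outside $A_t$ is driven by the other $\mathcal N_k$. Hence $A$ is Markovian.
\end{proof}

\section{Embedding with positive probability}\label{secpos}

We will use two classical facts.
\begin{itemize}
\item[(P)] Consider Poisson processes with $\sigma$-finite intensities $\rho$ and $\rho'=f\rho$. If $\int(\sqrt f-1)^2d\rho=\infty$, their laws are singular. Otherwise the second law has a density with respect to the first. This density is the almost sure limit of $e^{\rho(E_k)-\rho'(E_k)}\prod_{x\in E_k}f(x)$, the product being over atoms, for any increasing sets $E_k$ of finite $\rho$-measure that cover $\{f\ne1\}$. See \cite{Tak} or \cite[Section 33]{Sato}.
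\item[(L)] A L\'evy process $X\not\equiv0$ has either $\limsup X_t=\infty$ a.s.\ or $X_t\to-\infty$ a.s. In the second case $X_t/t$ tends to a constant in $[-\infty,0)$. If $\E X_1$ is defined, the second case occurs exactly when $\E X_1<0$. Otherwise Erickson's integral test decides. See \cite{Eri} and \cite[Section 7.1]{Kyp}.
\end{itemize}

\subsection{Likelihood ratios and the entropy criterion}

The first requirement for $p>0$ will be
\begin{equation}\tag{AC}\label{AC}
a=c,\qquad \Lambda(du)=g(u)\,m(du),\qquad\int_{(1/2,1)}(\sqrt g-1)^2\,dm<\infty.
\end{equation}
Call a weighting \emph{admissible} if
\[
\int\Bigl((\sqrt{h_1}-1)^2+\sum_{i\ge2}h_i\Bigr)d\nu<\infty.
\]
This implies $\int(1-u)\Lambda_h(du)<\infty$ and $\int_{H>4}H\,d\nu<\infty$. Under \eqref{AC}, put $g(0)=0$. The weighting $h_i(\s)=g(s_i)$ is then admissible, because $\Lambda((0,1/2])<\infty$, and it has $\Lambda_h=\Lambda$. We denote this weighting by $g$ and its sum by $G$.

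Let $h$ be admissible and let $C\in\Pi(t)$ have positive mass. At each time $r\le t$ when the mass of the ancestor of $C$ jumps, record the relative masses $\s_r$ of the pieces, the rank $I_r$ of the piece containing $C$, and the jump factor $F_r$. For $k\ge2$ put $\beta_k=\Lambda_h((0,1-1/k])-\nu(\Xi_k)$, and define
\begin{equation}\label{L}
L_t(C)=\liminf_{k\to\infty}\ e^{-t\beta_k}\prod_{r\le t:\,F_r\le1-1/k}h_{I_r}(\s_r),\qquad W_t=\sum_{C\in\Pi(t):\,|C|>0}L_t(C).
\end{equation}
These are functions of $\Pi$ up to time $t$. We define $L_{t-}$ in the same way, with the product over $r<t$. For $h=g$ the factors are $g(F_r)$, so \eqref{L} also defines a functional $L_t(M)$ of the fragmenter.

Under $\Q^h$, write $L_t=L_t(A_t)$. Note that $\beta_k=\int\sum_{i\ge2}h_i\,d\nu+\int_{\Xi_k}(h_1-1)\,d\nu$. Atoms with $I_r\ne1$ or $h_1\notin[1/2,2]$ arrive at a finite rate. For $x\in[1/2,2]$, both $x\log^2x$ and $x\log x-x+1$ are at most a constant times $(\sqrt x-1)^2$. So, by the L\'evy--It\^o construction, the logarithm of the expression in \eqref{L} converges a.s.\ locally uniformly, and $\log L$ is a L\'evy process with jumps $\log h_{I_r}(\s_r)$. When its mean is defined, it equals
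\begin{equation}\label{eta}
\eta(h)=\int\sum_i\varphi_i(h_i)\,d\nu,\qquad\varphi_i(x)=x\log x-x+1_{\{i=1\}}.
\end{equation}
In particular, $\log L(M)$ is a L\'evy process under \eqref{AC}.

Let $\Ent(M)\in[0,\infty]$ be the relative entropy of the law of $(M_t,t\le1)$ with respect to that of $(M^*_t,t\le1)$.

\begin{thm}\label{positive}
Let $M$ be a fragmenter and $\Pi$ an HFP with $p(M,\Pi)<1$.
\begin{enumerate}
\item[\rm(a)] If $p(M,\Pi)>0$, then \eqref{AC} holds and $L_t(M)\to0$ a.s.
\item[\rm(b)] The converse of {\rm(a)} holds if $\nu(s_{N+1}>0)=0$ for some $N$, and in particular if $\Pi$ is binary.
\item[\rm(c)] The converse of {\rm(a)} holds for every $\Pi$ if $\E[-\log M_1]<\infty$. In this case
\[
p(M,\Pi)>0\quad\Longleftrightarrow\quad\Ent(M)<\E[-\log M_1].
\]
\end{enumerate}
\end{thm}

\subsection{Change of measure and spinal decomposition}

\begin{lm}\label{singular}
If \eqref{AC} fails, there are sets $\mathcal Z_t$ of trajectories on $[0,t]$, $t\in\N$, that are null for $M^*$ and satisfy $\PP(M\in\mathcal Z_1)>0$ and $\PP(M\in\mathcal Z_t\text{ for some }t)=1$.
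\end{lm}

\begin{proof}
If $a\ne c$, take the positive trajectories with drift $a$. If $m(B)=0<\Lambda(B)$, take the trajectories with a jump factor in $B$. In the remaining case $\int(\sqrt{g(u)}-\sqrt u)^2m(du)=\infty$, since $\int_{(1/2,1)}(1-u)\,m(du)<\infty$. Given $M^*_t>0$, the jumps of $M^*$ up to time $t$ are Poisson with rate $u\,m(du)$. So (P) provides the sets.
\end{proof}

\begin{lm}\label{density}
Let $h$ be admissible. On $\mathcal F_t$, the measure $\Q^h$ has $\PP$-density $Z_t=1_{\{|A_t|>0\}}L_t(A_t)/|A_t|$. On $\mathcal G_t$ it has $\PP$-density $W_t$. In particular, $W$ is a nonnegative $\PP$-martingale with mean $1$.
\end{lm}

\begin{proof}
We have $\kappa^h=f\kappa$, where $f=h_i(\s)/s_i$ if $0$ is in box $i$ of a paintbox with frequencies $\s$, $f=0$ if $0$ is a singleton, and $f(\varepsilon_n)=1$ for $n\ge1$. By admissibility,
\[
\int(\sqrt f-1)^2d\kappa=c+\int\Bigl(\sum_i(\sqrt{h_i}-\sqrt{s_i})^2+1-\sum_is_i\Bigr)d\nu<\infty.
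\]
Let $E_k$ be the set of partitions in which the block of $0$ has frequency at most $1-1/k$. Then
\[
\kappa(E_k)-\kappa^h(E_k)=c-\beta_k+\int_{\Xi_k^c}(1-s_1)\,d\nu,
\]
and the last term tends to $0$. Now (P) and \eqref{mass} give the formula for $Z_t$.

Work under $\PP$, and let $Y$ be a bounded function of $\Pi$ restricted to $\{1,\dots,l\}$ up to time $t$. For $n\le l<j$, exchangeability of $0$ and $j$ gives $\E[Y;\,n\in A_t]=\E[Y;\,j\in A^n_t]$. Averaging over $j$ shows that $\PP(n\in A_t\mid\mathcal G_t)=|A^n_t|$. So, given $\mathcal G_t$, the set $A_t$ equals a block $C$ of positive mass with probability $|C|$. Hence $\E[Z_t\mid\mathcal G_t]=W_t$.
\end{proof}

Under $\Q^h$, put $Y_r=H(\s_r)-h_{I_r}(\s_r)$. This is the total weight of the pieces that leave the path at time $r$.

\begin{lm}\label{sum}
Let $h$ be admissible, with $L_t\to0$ $\Q^h$-a.s. Suppose that $\nu(s_{N+1}>0)=0$ for some $N$, or that $\int_{H>4}H\log H\,d\nu<\infty$. Then $\sum_rL_{r-}Y_r<\infty$ $\Q^h$-a.s.
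\end{lm}

\begin{proof}
By (L), there is a constant $\delta>0$ with $\sup_te^{\delta t}L_t<\infty$ a.s. For the atoms with $H(\s_r)\le4$, the mean of $\sum e^{-\delta r}Y_r$ is
\[
\delta^{-1}\int_{H\le4}\sum_{i\ne j}h_ih_j\,d\nu\le8\delta^{-1}\int\sum_{j\ge2}h_j\,d\nu<\infty.
\]
The atoms with $H(\s_r)>4$ arrive at a finite rate. It suffices to show that $\sum L_{r-}H(\s_r)<\infty$ over these atoms. If $\int_{H>4}H\log H\,d\nu<\infty$, their marks $\log H(\s_r)$ are i.i.d.\ with finite mean. So $\log H(\s_r)=o(r)$, and the sum converges.

Now suppose there are at most $N$ fragments. Let $j^*(\s)$ be the first index that maximises $h_j(\s)$, so $H\le Nh_{j^*}$. Over the atoms with $H(\s_r)>4$ and $I_r=j^*(\s_r)$, we have $\sum L_{r-}h_{j^*}(\s_r)=\sum L_r<\infty$. An increasing process with jumps at most $1$ is a.s.\ bounded exactly when its compensator is. Therefore
\[
\int_0^\infty dt\int_{H>4}h_{j^*}\min(1,L_{t-}h_{j^*})\,d\nu<\infty\quad\text{a.s.}
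\]
Replacing $h_{j^*}$ by $H$ increases this by a factor of at most $N^2$. The result is the compensator of $\sum\min(1,L_{r-}H(\s_r))$ over all atoms with $H(\s_r)>4$. So that sum is finite too, which proves the claim.
\end{proof}

\begin{lm}[Spinal coupling]\label{coupling}
If $a=c$ and some $h$ with $\Lambda_h=\Lambda$ satisfies the assumptions of Lemma~\ref{sum}, then $p(M,\Pi)>0$.
\end{lm}

\begin{proof}
Work under $\Q^h$ and condition on $\mathcal N_0$. Every block of positive mass in $\Pi(n)$, other than $A_n$, lies in a piece $i\neq I_r$ that left the path at some time $r\le n$. That piece is then driven by the $\mathcal N_k$ with $k\ge1$, so it evolves as a relabelled copy of the original HFP. The products in \eqref{L} factorise at time $r$, and those along the path converge. The piece thus contributes $L_{r-}h_i(\s_r)$ times a copy of $W_{n-r}$ under $\PP$. Hence
\[
\E_{\Q^h}[W_n\mid\mathcal N_0]=L_n+\sum_{r\le n}L_{r-}Y_r,
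\]
which is a.s.\ bounded in $n$ by Lemma~\ref{sum}. By Fatou's lemma, $\liminf W_n<\infty$ a.s. By Lemma~\ref{density}, $1/W_n$ is a nonnegative $\Q^h$-supermartingale, so it converges. Thus $\sup_nW_n<\infty$ a.s.

Choose $x\ge1$ so that $\Q'=x^{-1}\Q^h(\,\cdot\,\cap\{\sup_nW_n\le x\})$ is nonzero. For $E\in\mathcal G_n$ we have
\[
\Q'(E)\le x^{-1}\E[W_n;\,E\cap\{W_n\le x\}]\le\PP(E).
\]
So the $\Pi$-marginal of $\Q'$ is dominated by the law of the HFP. The $|A|$-marginal is dominated by the law of $M$, since $\Q'\le\Q^h$. Set $M=|A|$ under $\Q'$, and add to $\Q'$ the normalised product of the two missing marginals, with the path $A^1$ on that part. This is a joint construction in which $|A|=M$ with probability at least the total mass of $\Q'$.
\end{proof}

Under \eqref{AC}, for $x\ge4$, we define the finite measure
\[
\Lambda^x(B)=\int_{G>x}\sum_ig(s_i)1_{\{s_i\in B\}}\,\nu(d\s).
\]
It decreases to $0$ as $x\to\infty$. If $\eta(g)$ is defined and less than $\infty$, the large positive jumps of $\log L(M)$ are integrable, so
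\begin{equation}\label{logg}
\int\log^+g\,d\Lambda^4<\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{positive}]
(a) Take a joint construction in which the event $E=\{|A|=M\}$ has positive probability. By \eqref{count}, on $E$ the trajectory of $M$ up to any time $t$ is that of one of the countably many processes $|A^n|$. Lemma~\ref{singular} therefore forces \eqref{AC}.

Take $h=g$. On $E$ we have $L_t(M)\le W_t$ for all $t$. A nonnegative martingale is a.s.\ bounded along the rationals, so $\sup_tL_t(M)<\infty$ with positive probability. By (L), either $L_t(M)\to0$ a.s.\ or $L(M)\equiv1$.

In the second case, $g$ takes only the values $0$ and $1$ ($m$-a.e.), and $\beta_k\to0$. Then $L_t(C)\in\{0,1\}$ for all blocks, and $(W_n,n\ge0)$ is a Galton--Watson process with mean $1$. It survives on $E$, so $W_n=1$ a.s.\ for all $n$. By Lemma~\ref{density}, $\Pi$ then has the same law under $\Q^g$ as under $\PP$. This gives $p(M,\Pi)=1$, which was excluded.

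(b) Apply Lemma~\ref{coupling} with $h=g$.

(c) By Lemma~\ref{singular}, $\Ent(M)=\infty$ if \eqref{AC} fails. Suppose \eqref{AC} holds. For $h=g$, the density $Z_1$ in Lemma~\ref{density} depends only on the trajectory of $|A|$. So $\Ent(M)=\E\log(L_1(M)/M_1)$. Hence $\eta(g)$ is defined, and
\[
\eta(g)=\Ent(M)-\E[-\log M_1].
\]
By (L), the conditions in (a) are thus equivalent to $\Ent(M)<\E[-\log M_1]$. Assume that they hold. Jensen's inequality and $\sum s_i\le1$ give $G\log G\le\sum_ig(s_i)\log(g(s_i)/s_i)$. With \eqref{logg}, this yields
\[
\int_{G>4}G\log G\,d\nu\le\int\log^+g\,d\Lambda^4+\int\log(1/u)\,\Lambda(du)<\infty.
\]
Lemma~\ref{coupling} applies with $h=g$.
\end{proof}

\subsection{Splits with many fragments}

If $\E[-\log M_1]=\infty$, then $M$ may need fragment sizes that occur only in very rare splits, although these splits produce them in large numbers. The measure $m$ does not detect this. We measure it by the \emph{marriage defect}
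\[
D(x)=\sup_B\bigl(\Lambda(B)-x\,\nu(V\cap B\ne\varnothing)\bigr),
\]
where $B$ ranges over the relatively compact Borel subsets of $(0,1)$. The function $D$ is nonnegative and nonincreasing, and the upper bound in \eqref{hall} says that $D(1)=0$. Write $\|\cdot\|$ for total mass. Under \eqref{AC}, splitting according to whether $G\le4$ gives
\begin{equation}\label{four}
\Lambda(B)\le4\,\nu(V\cap B\ne\varnothing)+\|\Lambda^4\|.
\end{equation}
In particular, $D(4)<\infty$.

\begin{thm}\label{defect}
Suppose that $p(M,\Pi)<1$, that \eqref{AC} holds, and that $\eta=\eta(g)$ is finite. Then $p(M,\Pi)>0$ if and only if
\[
\eta<0\qquad\text{and}\qquad\sum_{k\ge2}D(2^k)<\infty.
\]
These conditions are also sufficient when $\eta=-\infty$.
\end{thm}

\begin{proof}[Proof of the necessity part]
Theorem~\ref{positive}(a) and (L) give $\eta<0$. Suppose that the series diverges. Fix an integer $J\ge3$ with $2^{-J/2}<e^{\eta-1}$. By monotonicity, $\sum_nD(2^{Jn})=\infty$. For $n\ge1$ choose $B_n$ such that, with $R_n=\{V\cap B_n\ne\varnothing\}$,
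\[
\Lambda(B_n)-2^{Jn}\nu(R_n)\ge D(2^{Jn})/2.
\]
Then $\sum\Lambda(B_n)=\infty$, while \eqref{four} gives $\nu(R_n)\le\|\Lambda^4\|/(2^{Jn}-4)$.

Take $h=g$. Let $U_n$ be the sum of $L_{r-}(C)$ over all splits, at times $r\in(n,n+1]$, of blocks $C$ of positive mass into relative masses in $R_n$. By the compensation formula,
\[
\E U_n=\nu(R_n)\int_n^{n+1}\E W_r\,dr=\nu(R_n).
\]
So $\sum2^{Jn/2}U_n<\infty$ a.s., and $U_n\le2^{-Jn/2}$ for all large $n$.

On the other hand, by the Borel--Cantelli lemma, a.s.\ $M$ has a jump factor in $B_n$ during $(n,n+1]$ for infinitely many $n$. Also, $L_{r-}(M)\ge e^{(\eta-1)r}$ for all large $r$. In any joint construction, we therefore have $U_n\ge e^{(\eta-1)(n+1)}$ infinitely often, a.s.\ on $\{|A|=M\}$. By the choice of $J$, this event is null.
\end{proof}

For sufficiency we modify $g$, moving the weight of heavy splits to lighter splits that offer the same fragment sizes.

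\begin{proof}[Proof of the sufficiency part]
Put $\lambda=\Lambda^4$ and $\delta_k=D(2^k)+2^{-k}$. We first construct a weighting $w$ whose sum $T=\sum w_i$ satisfies
\begin{equation}\label{w}
\Lambda_w=\lambda,\qquad\int T\log(1+T)\,d\nu<\infty.
\end{equation}
For each $k\ge2$, choose $n$ so that $\lambda$ has mass at most $2^{-k}$ outside $[1/n,1-1/n]$. Apply Lemma~\ref{strassen} of the Appendix to $2^k\nu$ on $\Xi_n$ and $\lambda$ on $[1/n,1-1/n]$, with the relation $u\in V(\s)$ and $\delta=D(2^k)$. This gives a weighting $w^k$ with sum at most $2^k$ and $\Lambda_{w^k}=f_k\lambda$, where $f_k\le1$ and $\int(1-f_k)\,d\lambda\le\delta_k$.

Let $f^*_1=0$ and $f^*_k=\max(f_2,\dots,f_k)$. Put $\theta_k=(f_k^*-f^*_{k-1})/f_k\in[0,1]$, with $0/0=0$, and define
\[
w_i(\s)=\sum_{k\ge2}\theta_k(s_i)\,w^k_i(\s).
\]
Since $f_k^*\uparrow1$ $\lambda$-a.e., we have $\Lambda_w=\lambda$, and so $\int T\,d\nu<\infty$. The terms up to $k$ contribute at most $2^{k+1}$ to $T$. The other terms have total $\nu$-integral $\int(1-f^*_k)\,d\lambda\le\delta_k$. Hence $\int(T-2^{k+1})^+d\nu\le\delta_k$, and summing over $k$ proves \eqref{w}.

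For $x\ge4$, let $\rho_x=d\Lambda^x/d\lambda\in[0,1]$ and define
\[
h^x_i(\s)=g(s_i)1_{\{G(\s)\le x\}}+\rho_x(s_i)\,w_i(\s).
\]
Then $\Lambda_{h^x}=\Lambda$. The weighting $h^x$ is admissible, since $\int\sum_i|h^x_i-g(s_i)|\,d\nu<\infty$. Its sum $H^x$ is at most $x+T$, so \eqref{w} gives $\int_{H^x>4}H^x\log H^x\,d\nu<\infty$.

Since $\varphi_i'=\log$, we have $\varphi_i(y+z)\le\varphi_i(y)+z\log^+y+z\log(1+z)$ for $y,z\ge0$. Using this and \eqref{logg} in \eqref{eta} shows that $\eta(h^x)$ is defined, and that
\[
\eta(h^x)\le\int_{G\le x}\sum_i\varphi_i(g(s_i))\,d\nu+\nu(G>x)+\int\log^+g\,d\Lambda^x+\int\sum_i\rho_x(s_i)\,w_i\log(1+T)\,d\nu.
\]
As $x\to\infty$, the first term tends to $\eta\in[-\infty,0)$. The other three tend to $0$ by dominated convergence, using \eqref{logg}, \eqref{w} and $\rho_x\downarrow0$ $\lambda$-a.e. So $\eta(h^x)<0$ for large $x$, and $L_t\to0$ under $\Q^{h^x}$. Lemma~\ref{coupling} completes the proof.
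\end{proof}

\subsection{Two examples}

In both examples $a=c=0$ and all measures are finite, so $\eta=\int\log g\,d\Lambda-\|\Lambda\|+\|\nu\|$.

\begin{ex}[Uniform binary splits]
Let each block split at rate $1$ into proportions $(U,1-U)$, with $U$ uniform, so $m(du)=2\,du$. Let $M$ jump at rate $\theta>0$ by uniform factors. By Corollary~\ref{binary}, $p=1$ only for $\theta=1$. Here $g=\theta/2$ and $\eta=\theta\log(\theta/2)-\theta+1$. By Theorem~\ref{positive},
\[
p>0\quad\Longleftrightarrow\quad\theta\log(2e/\theta)>1\quad\Longleftrightarrow\quad0.373\ldots<\theta<4.311\ldots.
\]
The endpoints are Devroye's constants for the saturation level and the height of binary search trees \cite{Dev}. By a linear change of time, each such $M$ can be embedded with positive probability in a continuum of different binary HFPs.
\end{ex}

\begin{ex}[The hypotheses of Theorem~\ref{positive}(b) and (c) cannot both be dropped]
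For $k\ge1$, let $N_k=2^{2^k}$, and let each block split into $N_k$ equal parts at rate $2^{1-k}/N_k$. Let $\Lambda=\sum_k2^{-k}\delta_{1/N_k}$. Then \eqref{AC} holds with $g=1/2$. Since $\|\nu\|<1=\|\Lambda\|$, we have $p<1$ and $\eta<0$, so $L_t(M)\to0$. Taking $B=\{1/N_k\}$ gives $D(2^j)\ge2^{-k-1}$ whenever $j\le2^k-2$. Hence $D(2^j)\ge1/(4j+8)$, and $p=0$ by Theorem~\ref{defect}.
\end{ex}

\begin{rem}\label{open}
Theorems~\ref{sure}, \ref{positive} and~\ref{defect} decide whether $p(M,\Pi)$ is zero, one or in between, except when all of the following hold:
\begin{itemize}
\item the number of fragments per split is unbounded, and $\E[-\log M_1]=\infty$;
\item $p(M,\Pi)<1$, condition \eqref{AC} holds, and $L_t(M)\to0$;
\item either $\eta(g)$ is undefined, or $\eta(g)=-\infty$ and $\sum D(2^k)=\infty$.
\end{itemize}
We have no criterion for $p>0$ in that regime.
\end{rem}

\section*{Appendix: Proof of Lemma~\ref{marriage}}

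We use Strassen's theorem in the following form. It reduces to \cite[Theorem 11]{Str} on adding to each space an isolated point, related to nothing, so that the total masses agree.

\begin{lm}[Strassen]\label{strassen}
Let $\rho$ and $\lambda$ be finite measures on Polish spaces $X$ and $Y$, let $R\subset X\times Y$ be closed, and let $\delta\ge0$. Suppose that
\[
\lambda(B)\le\rho\bigl(x:(x,y)\in R\text{ for some }y\in B\bigr)+\delta
\]
for all open $B\subset Y$. Then there is a measure on $R$ with marginals at most $\rho$ and $\lambda$, and with total mass at least $\|\lambda\|-\delta$.
\end{lm}

The relation $u\in V(\s)$ is closed in $\Sd\times(0,1)$, because $s_i\le1/i$. A finite measure on it whose first marginal is absolutely continuous with respect to $\nu$ defines a weighting $h$: disintegrate it over $\s$, and share the mass at $u$ equally among the $i$ with $s_i=u$. The two marginals are then $H\nu$ and $\Lambda_h$.

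Assume \eqref{hall} and fix $n\ge3$. Let $Y=(0,1-1/n]$, and let $\lambda$ be the restriction of $\Lambda$ to $Y$. Let $X=\Xi_n\cup\{*\}$, where $*$ is isolated. Let $\rho=\nu$ on $\Xi_n$, and put $\rho(\{*\})=\Lambda(Y)-\nu(\Xi_n)$. This is nonnegative by the lower bound in \eqref{hall}, and $\|\rho\|=\|\lambda\|$. Relate each $\s\in\Xi_n$ to the points of $V(\s)$, and relate $*$ to the points of $(0,1/n]$.

We check the hypothesis of Lemma~\ref{strassen} with $\delta=0$. If $B\subset(1/n,1-1/n]$, then every $\s$ with $V(\s)\cap B\neq\varnothing$ lies in $\Xi_n$, and the hypothesis is the upper bound in \eqref{hall}. If $B$ meets $(0,1/n]$, the points related to $B$ have $\rho$-mass
\[
\|\lambda\|-\nu(V\subset Y\setminus B)\ \ge\ \|\lambda\|-\Lambda(Y\setminus B)=\lambda(B).
\]
We obtain a measure with marginals exactly $\rho$ and $\lambda$. Discarding the part at $*$ gives a weighting $h^n$ with sum $1_{\Xi_n}$ such that $\Lambda_{h^n}\le\Lambda$, with equality on $(1/n,1-1/n]$.

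Along a subsequence, $h^n$ converges weak-$*$ in $L^\infty(\nu\otimes\#)$, where $\#$ is counting measure on $\N$. The limit has a version $h$ that is a weighting with $H\le1$. If $B$ is relatively compact in $(0,1)$, then $m(B)<\infty$, so $\Lambda_h(B)=\lim\Lambda_{h^n}(B)=\Lambda(B)$. Hence $\Lambda_h=\Lambda$.

Finally, for $n\ge l$ and $k\ge2$, the bound $s_i\le1/i$ gives
\[
\int_{\Xi_l}\sum_{i\le k}h^n_i\,d\nu\ \ge\ \nu(\Xi_l)-\Lambda((0,1/k]).
\]
Let $n\to\infty$ and then $k\to\infty$. This shows that $H=1$ $\nu$-a.e.\ on each $\Xi_l$, so $h$ is a selection rule.\qed

\end{document}
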